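\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Characters of unitary superconformal multiplets]{Computation of the characters of the unitary superconformal multiplets}
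\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closed character formula for all irreducible unitary modules of positive energy over the superconformal algebras in dimensions $3$, $4$, $5$ and $6$. It establishes, in a precise form, the conjectural Racah--Speiser prescription with omitted supercharges of Dolan--Osborn and C\'ordova--Dumitrescu--Intriligator. The formula is obtained by realizing the modules as the only nonzero homology of complexes built from induced modules.
\end{abstract}

\maketitle

\section{Introduction}
The superconformal algebras in spacetime dimension $d=3,4,5,6$ are real forms of $\osp(N|4)$, $\mathfrak{sl}(4|N)$ (or $\mathfrak{psl}(4|4)$), $F(4)$ and $\osp(8|2N)$. Their irreducible unitary modules of positive energy are called \emph{multiplets}. Dobrev and Petkova classified them for $d=4$ in \cite{DP}. The other dimensions were treated by Minwalla \cite{Mi} and Dobrev \cite{D6}, and a determinant formula for the parabolic Verma modules was proved in \cite{OY}. A multiplet is \emph{long} if it is a parabolic Verma module, and \emph{short} otherwise.

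The content of a short multiplet is usually computed by a recipe of Dolan and Osborn \cite{DO}: one deletes certain supercharges from the character of the Verma module and applies the Racah--Speiser algorithm to the remaining weights. Characters of this shape appear in \cite{BDHO,Do}. C\'ordova, Dumitrescu and Intriligator \cite{CDI} extended the recipe to all $d$ and $N$; see also \cite{BHP}. They state their algorithm as a conjecture, and their tables of multiplets rest on it. The difficulty is that the deleted supercharges need not annihilate the highest weight vector, and it is not clear that the outcome is the character of a module.

Character formulas of other kinds are known in part of this range. Howe duality gives infinite alternating sums for the multiplets that occur in Fock spaces \cite{CLZ,CZ,CKW}; this leaves out $F(4)$ and the short multiplets with generic continuous parameters. For $d=4$, Dobrev derived formulas from odd reflections \cite{D4}. We know of no proof of the recipe in general.

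Our goal is to give such a proof. To the highest weight $\lambda$ of a multiplet $L(\lambda)$ we attach an explicit set $A$ of supercharges and momenta (Definition \ref{omitted}), and we show in Theorem \ref{character} that
\[
\ch L(\lambda)=\cE\Big(e^\lambda\prod_{\beta\in\cQ\setminus A}(1+e^\beta)\prod_{\gamma\in\cP\setminus A}(1-e^\gamma)^{-1}\Big).
\]
Here $\cQ$ and $\cP$ are the weights of the supercharges and of the momenta, and $\cE$ is the Racah--Speiser operator. The formula holds for every multiplet, including those with conserved currents or free fields.

The algorithm of \cite{CDI} is phrased in terms of products of supercharges, and it comes with further rules for negative multiplicities. What we prove is the closed form above, which needs no further rule. Remark \ref{products} compares the two formulations. We have not rechecked the tables of \cite{CDI} entry by entry.

Our use of a spectral sequence parallels the strategy used by Bagnoli \cite{Ba} for $K'_4$, which goes back to Kac and Rudakov \cite{KR}. One realizes the irreducible module through a complex, filters the complex by Poincar\'e--Birkhoff--Witt degree, computes the first page of the spectral sequence, and reads off the character as an Euler characteristic. In our case the first page turns out to be the list of Racah--Speiser trial states. Our complexes are those of cohomological induction, which was applied to unitary highest weight modules of Lie groups in \cite{Ad} and to superalgebras in \cite{Sa,GS}. We control their homology by a Casimir inequality, as in \cite{EHW}; related Casimir arguments for superalgebras appear in \cite{GK}.

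Section 2 fixes the notation for superconformal algebras. Section 3 recalls the unitarity bounds and defines the set $A$. In Section 4 we construct the induced modules, and in Section 5 we collect what we need on relative homology and spectral sequences. Section 6 contains the computation of the homology, and Section 7 the character formula.

\section{Preliminaries on superconformal algebras}
Let $N\geq1$, and let $\g$ be $\osp(N|4)$, $\gl(4|N)$, $F(4)$ or $\osp(8|2N)$ according as $d=3,4,5$ or $6$. Working with $\gl(4|N)$ is harmless, since the irreducible highest weight modules of $\mathfrak{sl}(4|N)$ are restrictions of those of $\gl(4|N)$.

The eigenvalues of the dilatation are called \emph{energies}. Their sign gives a decomposition $\g=\fu^-\oplus\fk\oplus\fu$. The Lie algebra $\fk$ is the sum of the Lorentz algebra $\mathfrak{so}(d)$, the $R$-symmetry algebra and an abelian part. Let $\fh$ be a Cartan subalgebra of $\fk$ and $W$ the Weyl group of $\fk$. The roots of $\fu$ are the \emph{supercharges} $\cQ$, which are odd of energy $\frac12$, and the \emph{momenta} $\cP$, which are even of energy $1$. Every momentum is a sum of two supercharges.

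Put $n=2$ for $d=3,4$ and $n=4$ for $d=5,6$. For $d\neq5$ the space $\fh^*$ has an orthogonal basis formed by $\delta_1,\dots,\delta_n$, by $\eps_1,\dots,\eps_m$ and, if $d=4$, by $\bar\delta_1,\bar\delta_2$. The $\delta_a$ and $\bar\delta_a$ have square length $1$ and energy $\frac12$. The $\eps_i$ have square length $-1$ and energy $0$. The roots are as follows.
\[
\begin{array}{c|c|c|c|c}
d&m&\cQ&\cP&\kappa\\ \hline
3&\lfloor N/2\rfloor&\delta_a\pm\eps_i,\ \text{and }\delta_a\text{ if $N$ is odd}&\delta_a+\delta_b\ (a\leq b)&N/2\\
4&N&\delta_a+\eps_i,\ \ \bar\delta_a-\eps_i&\delta_a+\bar\delta_b&(N+1)/2\\
6&N&\delta_a\pm\eps_i&\delta_a+\delta_b\ (a<b)&N+1
\end{array}
\]
We write weights as $\lambda=\sum E_a\delta_a+\sum h_i\eps_i$, adding $\sum\bar E_a\bar\delta_a$ if $d=4$. For $d=4$ we call \emph{mirror} the symmetry $\delta_a\leftrightarrow\bar\delta_a$, $\eps_i\leftrightarrow-\eps_{N+1-i}$.

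For $d=5$ we write weights as $(\Delta;l_1,l_2;h_1)$, where $\Delta$ is the energy. The quadratic form is $2(\Delta^2+l_1^2+l_2^2)-\frac32h_1^2$. We put $\eps_1=(0;0,0;1)$ and
\[
\delta_1,\delta_2,\delta_3,\delta_4=(\tfrac12;\tfrac12,\tfrac12;0),\ (\tfrac12;\tfrac12,-\tfrac12;0),\ (\tfrac12;-\tfrac12,\tfrac12;0),\ (\tfrac12;-\tfrac12,-\tfrac12;0).
\]
The supercharges are $\delta_a\pm\eps_1$. The momenta are $(1;\pm1,0;0)$, $(1;0,\pm1;0)$ and $(1;0,0;0)$.

A \emph{column} is the set of supercharges with a given $\eps$-part $\omega$. We put $h(\pm\eps_i)=\pm h_i$, $h(0)=0$ and $\omega_1=\eps_1$. If $d=3$ and $N=1$ we put instead $\omega_1=0$ and $h_1=0$.

As positive roots of $\fk$ we take $\delta_a-\delta_b$ for $a<b$, their mirrors, and the standard positive roots of the $R$-symmetry algebra. Let $\fb_\fk$ be the corresponding Borel subalgebra and $\rho_\fk$ the half-sum of its roots. The Borel subalgebra $\fb=\fb_\fk\oplus\fu^-$ of $\g$ has Weyl vector $\rho=\rho_\fk+\frac12\sum_{\cQ}\beta-\frac12\sum_{\cP}\gamma$. Explicitly,
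\[
\rho=\sum(\kappa-a)\delta_a+\sum(\kappa-i)\eps_i\quad(d\neq5),\qquad \rho=(-\tfrac12;\tfrac32,\tfrac12;1)\quad(d=5),
\]
with the additional term $\sum(\kappa-a)\bar\delta_a$ if $d=4$.

For $w\in W$ let $|w|$ be its length and $w\cdot\mu=w(\mu+\rho)-\rho=w(\mu+\rho_\fk)-\rho_\fk$. A weight is \emph{singular} if it is fixed by a reflection under this action. A \emph{dominant} weight $\mu$ is a real weight that is dominant integral for $\fk$. We denote by $V_\mu$ and $L(\mu)$ the irreducible modules of highest weight $\mu$ over $\fk$ and over $\g$.

\begin{defi}
The \emph{Racah--Speiser operator} $\cE$ is the linear operator given on $\fk$-integral weights by $\cE(e^{w\cdot\mu})=(-1)^{|w|}\ch V_\mu$ for $\mu$ dominant, and by $\cE(e^\mu)=0$ for $\mu$ singular. For a Levi subalgebra $\fm\subset\fk$ we define $\cE_\fm$ in the same way.
\end{defi}

By the Weyl character formula, $\cE\circ\cE_\fm=\cE$, and $\cE$ commutes with multiplication by $W$-invariant series.

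Unitarity refers to the usual antilinear anti-involution $*$ of $U(\g)$, which defines the compact form of $\fk$ and exchanges $\fu$ and $\fu^-$. The root vectors $u_\alpha\in\fu$ can be scaled so that $\mu([u_\alpha^*,u_\alpha])=(\mu,\alpha)$ for all $\mu$. The Casimir element of $\g$ is then
\begin{equation}\label{casimir}
\Omega=\Omega_0-2\sum_{\alpha\in\cQ\cup\cP}u_\alpha u_\alpha^*,
\end{equation}
where $\Omega_0\in U(\fk)$ acts on $V_\mu$ by $C(\mu)=(\mu,\mu+2\rho)$. We have $C(w\cdot\mu)=C(\mu)$ for $w\in W$.

\section{The unitary multiplets}
Let $\lambda$ be dominant. If $d=3$ and $N$ is even we assume $h_m\geq0$, as we may after applying the automorphism $\eps_m\mapsto-\eps_m$.

\begin{defi}
For $d\neq5$, the weight $\lambda$ has \emph{type} $0$ if $E_n>h_1+n-1$. It has type $r\in\{1,\dots,n\}$ if
\[
E_{n-r+1}=\dots=E_n=h_1+n-r.
\]
For $d=4$ the \emph{mirror type} $\bar r$ is the type of the mirror of $\lambda$, and we say that $\lambda$ has a type only if both $r$ and $\bar r$ exist.

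For $d=5$ put $g=\Delta-l_1-l_2-\frac32h_1$. The type is $0$ if $g>4$, it is $1$ if $g=4$, it is $2$ if $g=3$ and $l_2=0$, and it is $4$ if $g=l_1=l_2=0$.
\end{defi}

In increasing order, the types correspond to the series $L,A,B,C,D$ of \cite{CDI}. The unitarity bounds take the following form.

\begin{thm}[\cite{DP,Mi,D6}; see also \cite{CDI}]\label{bounds}
If $L(\lambda)$ is unitary, then one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda$ has a type; moreover, if $d=3$, $N=2$ and $r=2$, then $h_1=0$ or $h_1\geq\frac12$;
\item[(b)] $d=3$, $N=1$ and $\frac12\leq E_1=E_2<1$.
\end{enumerate}
\end{thm}

We call these weights \emph{admissible}. The two admissible weights with $d=3$, $N\leq2$ and $E_1=E_2=\frac12$ are the \emph{singletons}. The remaining weights in (b) are the \emph{low scalars}.

\begin{defi}\label{omitted}
Let $\lambda$ be admissible. We define the set $A\subset\cQ\cup\cP$ of \emph{omitted} roots. Suppose first that $\lambda$ has a type and is not a singleton.
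\begin{enumerate}
\item[(i)] If $d=6$, $r\geq1$ and $h_1>0$ (the \emph{staircase case}), the omitted supercharges are the $\delta_a+\eps_i$ with $a>E_4-h_i$.
\item[(ii)] Otherwise they are the supercharges $\delta_a+\omega$ with $a>n-r$ and $h(\omega)=h_1$. For $d=4$ we also omit the $\bar\delta_a-\eps_i$ with $a>2-\bar r$ and $h_i=h_N$.
\end{enumerate}
A momentum is omitted if it is the sum of two omitted supercharges, possibly equal.

For a low scalar nothing is omitted. For a singleton everything is omitted except $\delta_1-\omega_1$ and $2\delta_1$.
\end{defi}

The roots outside $A$ are called \emph{retained}. In every column the retained supercharges are those with $a\leq t$, for some $t$ depending on the column. We put
\[
T=\prod_{\beta\in\cQ\setminus A}(1+e^\beta)\prod_{\gamma\in\cP\setminus A}(1-e^\gamma)^{-1}.
\]
A \emph{trial weight} is a weight $\lambda+\nu$ such that $e^\nu$ occurs in $T$.

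We shall study the function
\[
f(\nu)=C(\lambda+\nu)-C(\lambda)=2(\lambda+\rho,\nu)+(\nu,\nu).
\]
For $d\neq5$ put $x_a=E_a-a$. The values of $f$ on the roots are
\begin{equation}\label{values}
\begin{aligned}
\tfrac12f(\delta_a+\eps_i)&=x_a-h_i+i, & \tfrac12f(\delta_a-\eps_i)&=x_a+h_i-i+2\kappa,\\
f(\delta_a)&=2x_a+N+1, & \tfrac12f(\delta_a+\delta_b)&=x_a+x_b+2\kappa+1\quad(a\neq b),\\
f(2\delta_a)&=4(x_a+\kappa+1), & \tfrac12f(\delta_a+\bar\delta_b)&=x_a+\bar E_b-b+N+2,
\end{aligned}
\end{equation}
together with their mirrors. For $d=5$ and $a=1,2,3,4$ respectively,
\begin{equation}\label{values5}
\tfrac12f(\delta_a+\eps_1)=g+2l_1+2l_2,\quad g-1+2l_1,\quad g-3+2l_2,\quad g-4,
\end{equation}
and $\frac12f(\delta_a-\eps_1)=\frac12f(\delta_a+\eps_1)+3h_1+3$.

\begin{rem}\label{threshold}
These formulas show that $f(\delta_{n-r+1}+\omega_1)=0$ if $\lambda$ has type $r\geq1$, and that $f(\delta_n+\omega_1)>0$ if $\lambda$ has type $0$. Taking $\lambda=0$, they also give $2(\rho,\beta)+(\beta,\beta)=0$ for $\beta=\delta_1+\omega_1$.
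\end{rem}

\section{The induced modules}
For a real weight $\sigma$ let $\fq(\sigma)$ be the sum of $\fh$ and of the root spaces $\g_\alpha$ with $(\sigma,\alpha)\leq0$. This is a parabolic subalgebra of $\g$.

Given a parabolic subalgebra $\fq\supset\fb$ and a finite-dimensional $\fq$-module $F$, we denote by $\fm\supset\fh$ the Levi subalgebra of $\fq\cap\fk$, and we put
\[
X=U(\g)\otimes_{U(\fq)}F,\qquad Z=S(\fu/(\fu\cap\fq))\otimes F.
\]
The symmetric algebra is taken in the super sense.

\begin{prop}\label{data}
Let $\lambda$ be admissible and not a singleton. There are $w\in W$, a parabolic subalgebra $\fq\supset\fb$ and a finite-dimensional irreducible $\fq$-module $F$ of highest weight $\chi=w\cdot\lambda$ such that
\begin{equation}\label{chZ}
\ch Z=\cE_\fm\big(e^\chi\,w(T)\big).
\end{equation}
\end{prop}

\begin{proof}
For a low scalar take $w=1$, $\fq=\fk\oplus\fu^-$ and $F=V_\lambda$. Two cases remain.

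\smallskip
\textbf{Case (ii) of Definition \ref{omitted}.} Let $J$ consist of the simple Lorentz roots $\delta_a-\delta_{a+1}$ with $n-r<a<n$, and of the analogous barred roots if $d=4$. They are orthogonal to $\lambda$. Let $w_J$ be the longest element of the group generated by their reflections, let $w_0$ be the longest element of the Lorentz Weyl group, and put $w=w_0w_J$. Then $w\delta_{n-r+a}=\delta_a$ for $1\leq a\leq r$, and $w\delta_n=\delta_1$ if $r=0$.

We determine the sign of $(\chi,\alpha)$ on the roots. Let $\alpha$ be a simple Lorentz root, so that
\[
(\chi,\alpha)=(\lambda+\rho,w^{-1}\alpha)-(\rho,\alpha).
\]
If $-w_0\alpha\in J$, then $w^{-1}\alpha\in J$ and this number is $0$. Otherwise $w^{-1}\alpha$ is a negative root and the number is negative. Hence $(\chi,\delta_a-\delta_1)\geq0$ for all $a$. For $r\geq1$, equality holds exactly when $a\leq r$.

For a positive $R$-symmetry root we have $(\chi,\alpha)=(\lambda,\alpha)\leq0$, because the form is negative definite on these roots.

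For $\beta=\delta_1+\omega_1$, Remark \ref{threshold} gives
\[
2(\chi,\beta)=C(\chi+\beta)-C(\chi)=f(w^{-1}\beta),
\]
which is zero if $r\geq1$ and positive if $r=0$. For an arbitrary unbarred supercharge we write
\[
(\chi,\delta_a+\omega)=(\chi,\delta_a-\delta_1)+(\lambda,\omega-\omega_1)+(\chi,\beta).
\]
The middle term is a positive multiple of $h_1-h(\omega)\geq0$. So the sum is nonnegative, and it vanishes exactly when $a\leq r$ and $h(\omega)=h_1$, that is, when $\delta_a+\omega\in w(A)$. The barred supercharges are treated by the mirror symmetry.

Every momentum is a sum of two supercharges. Therefore $(\chi,\alpha)\geq0$ on all of $\cQ\cup\cP$, with equality exactly on $w(A)$. It follows that $\fq=\fq(\chi)$ contains $\fb$ and that the roots of $\fu\cap\fq$ form the set $w(A)$.

The weight $\chi$ is orthogonal to the roots of the Levi subalgebra of $\fq$, so it defines a one-dimensional $\fq$-module $F$. Then $\ch Z=e^\chi w(T)$. Being the character of an $\fm$-module, this series is fixed by $\cE_\fm$.

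\smallskip
\textbf{The staircase case.} Take $w=1$, $\sigma=\sum\delta_a+\sum\eps_i$ and $\fq=\fq(\sigma)$. Then $\fq\supset\fb$, and its Levi subalgebra is $\gl(N|4)$. The natural module of $\gl(N|4)$ has weights
\[
-\eps_N,\dots,-\eps_1,\ \delta_1,\dots,\delta_4,
\]
in the order determined by $\fb$. The roots of $\fu\cap\fq$ are the $\delta_a+\eps_i$, and $\fm=\gl_N\oplus\gl_4$.

Let $\pi$ be the partition whose first $N$ rows have lengths
\[
E_4-h_N\geq\dots\geq E_4-h_1=4-r,
\]
and whose remaining part has columns of lengths $E_a-E_4$, for $1\leq a\leq4-r$. Let $F$ be the irreducible polynomial $\gl(N|4)$-module attached to $\pi$, tensored with the one-dimensional module of weight $E_4\sigma$. Its highest weight is $\lambda$.

The character of a polynomial module is a hook Schur function \cite{BR}. The Sergeev--Pragacz formula \cite[I.3, Example 24]{Ma} expresses this function as $\cE_\fm$ applied to the exponential of the highest weight times a product of factors $1+e^{\delta_a+\eps_i}$. There is one factor for each box $(N+1-i,a)$ of $\pi$ with $1\leq i\leq N$ and $a\leq4$. Thus
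\[
\ch F=\cE_\fm\Big(e^\lambda\prod_{i=1}^N\ \prod_{a\leq\min(4,\,E_4-h_i)}(1+e^{\delta_a+\eps_i})\Big).
\]
The other factors of $T$ come from the $\delta_a-\eps_i$ and from the momenta, all of which are retained. Their product is $\ch S(\fu/(\fu\cap\fq))$, which is invariant under the Weyl group of $\fm$. This gives \eqref{chZ}.
\end{proof}

We denote by $X(\lambda)$ the module $X$ obtained from these choices. It is a highest weight module, so $\Omega$ acts on it by $C(\chi)=C(\lambda)$.

\section{Preliminaries on relative homology and spectral sequences}
We recall the complex that computes the derived Zuckerman functors, in its homological form. References are \cite{KV,DV} and, for superalgebras, \cite{Sa}.

Let $\fs=[\fk,\fk]$, let $K$ be the simply connected group with Lie algebra $\fs$, and put $\fm'=\fm\cap\fs$. Let $Y$ be a $\fk$-module which is a direct sum of finite-dimensional irreducible $\fm$-modules with $\fs$-integral weights. We regard $\C[K]\otimes Y$ as the space of regular $Y$-valued functions on $K$. The algebra $\fs$ acts on it by left translation and by its action on $Y$. The relative Chevalley--Eilenberg complex is
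\[
\mathcal C_i(Y)=\textstyle\bigwedge^i(\fs/\fm')\otimes_{\fm'}(\C[K]\otimes Y).
\]
It is an exact functor of $Y$. Its homology $H_i(Y)$ is a semisimple $\fk$-module, on which $\fs$ acts by right translation and the centre of $\fk$ acts through $Y$.

For an irreducible finite-dimensional $\fm$-module $Z_\zeta$ of highest weight $\zeta$, put $M_\fk(\zeta)=U(\fk)\otimes_{U(\fq\cap\fk)}Z_\zeta$.

\begin{prop}[\cite{KV,DV,Sa}]\label{standard}\leavevmode
\begin{enumerate}
\item[(i)] If $\zeta=y\cdot\mu$ with $y\in W$ and $\mu$ dominant, then $H_i(M_\fk(\zeta))$ is $V_\mu$ for $i=|y|$ and is zero otherwise. If $\zeta$ is singular, all the homology vanishes.
\item[(ii)] If $Y$ is a $\g$-module, the rule $(x\varphi)(k)=(\Ad(k)x)\varphi(k)$, for $x\in\g$ and $\varphi\in\C[K]\otimes Y$, makes $\mathcal C_\bullet(Y)$ a complex of $\g$-modules. The resulting action of $\fk$ on $H_i(Y)$ is the one described above.
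\end{enumerate}
\end{prop}

Part (i) combines Shapiro's lemma with Kostant's theorem \cite{Ko}. In part (ii) the action of $\g$ commutes with the action of $\fs$ that defines the differential, and the comparison of the two actions of $\fk$ involves only $\fk$. So the parity of $\g$ plays no role. Since $\Ad(k)\Omega=\Omega$, if $\Omega$ acts on $Y$ by a scalar, then it acts on $H_i(Y)$ by the same scalar.

\begin{prop}\label{spectral}
Let $X$ and $Z$ be as in Proposition \ref{data}. There is a spectral sequence of $\fk$-modules converging to $H_\bullet(X)$, with first page
\[
\bigoplus_\zeta H_\bullet(M_\fk(\zeta))^{\oplus[Z:Z_\zeta]}.
\]
In particular $H_i(X)$ is a subquotient of the part of degree $i$ of this page, and
\[
\sum_i(-1)^i\ch H_i(X)=\cE(\ch Z).
\]
\end{prop}

\begin{proof}
Let $U_p(\g)$ be the standard filtration of $U(\g)$, and put $X_p=U(\fk)U_p(\g)F$. Modulo $X_{p-1}$, a product of $p$ elements of $\g$ applied to $F$ is supersymmetric in its factors. It vanishes if one factor lies in $\fk+\fq$. The Poincar\'e--Birkhoff--Witt theorem therefore gives
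\[
X_p/X_{p-1}\cong U(\fk)\otimes_{U(\fq\cap\fk)}\big(S^p(\g/(\fk+\fq))\otimes F\big),
\]
and $\g/(\fk+\fq)\cong\fu/(\fu\cap\fq)$.

We refine the filtration by composition series of the $(\fq\cap\fk)$-modules in parentheses. The quotients are then the modules $M_\fk(\zeta)$, each occurring $[Z:Z_\zeta]$ times. Since $\mathcal C_\bullet$ is exact, we obtain a filtered complex with the stated first page.

The energy eigenspaces of $Z$ are finite-dimensional. Hence the filtration is finite in each energy and the spectral sequence converges. By Proposition \ref{standard}(i), $M_\fk(\zeta)$ contributes $\cE(e^\zeta)=\cE(\ch Z_\zeta)$ to the Euler characteristic.
\end{proof}

\section{Homology}
This section is devoted to the following theorem.

\begin{thm}\label{homology}
Let $\lambda$ be admissible and not a singleton, and let $w$ be as in Proposition \ref{data}. The complex $\mathcal C_\bullet(X(\lambda))$ is exact in every degree except $|w|$, and
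\[
H_{|w|}(X(\lambda))\cong L(\lambda).
\]
Every $V_\mu\subset L(\lambda)$ whose energy is not the lowest one satisfies $C(\mu)>C(\lambda)$.
\end{thm}

\subsection{The first page}
We show that $f$ is positive on the retained roots, and then on their sums. We call \emph{hypermultiplet} the weight $\delta_1+\delta_2+\delta_3+\delta_4+\eps_1$ for $d=6$, $N=1$.

\begin{lem}\label{roots}
Let $\lambda$ be admissible, with a type, and not a singleton. Then $f(\alpha)>0$ for every retained root $\alpha$, with one exception: for the hypermultiplet, $f(\delta_3+\delta_4)=0$.
\end{lem}

\begin{proof}
We may assume that some root is retained; in particular $\lambda\neq0$. We first take $d\neq5$ and use \eqref{values}. For $d=4$ it is enough to consider unbarred supercharges. The definition of the type gives
\begin{equation}\label{rows}
x_a>h_1-1\quad\text{if }a\leq n-r,\qquad x_a\geq h_1-r\quad\text{if }a>n-r.
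\end{equation}

\smallskip
\textbf{Supercharges with $a\leq n-r$.} We have $\frac12f(\delta_a+\eps_i)>i-1\geq0$. For $d=3,6$ we have $x_a>-1$, $h_i\geq0$ and $2\kappa-i\geq1$. Hence $f(\delta_a-\eps_i)>0$, and for $d=3$ also $f(\delta_a)>0$.

\smallskip
\textbf{Retained supercharges with $a>n-r$.} Consider $\delta_a+\eps_i$. In the staircase case $x_a=E_4-a\geq h_i$, so $f>0$. Otherwise $h_i<h_1$, which forces $d\leq4$, $i\geq2$ and $h_i\leq h_1-1$. Since $r\leq2$, we get $x_a-h_i+i\geq1$.

If $\delta_a-\eps_i$ or $\delta_a$ is retained, then $h_1>0$. For $d=3$,
\[
\tfrac12f(\delta_a-\eps_i)\geq h_1+h_m+N-m-r.
\]
This is positive for $N\geq3$. For $N=2$ it equals $2h_1+1-r$, which is positive because $\lambda$ is admissible and not a singleton. If $N$ is odd, then $N\geq3$ and $f(\delta_a)\geq2h_1+N-3>0$. For $d=6$ we have $h_1\geq1$, and
\[
\tfrac12f(\delta_a-\eps_i)\geq h_1+h_N+N-2\geq1.
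\]

\smallskip
\textbf{Momenta for $d=3$.} Either $E_2\geq1$, or $N\geq2$ and $E_2>0$. Thus $E_2+\frac N2>1$. It follows that $f(2\delta_1)>f(2\delta_2)=4(E_2+\frac N2-1)>0$ and $f(\delta_1+\delta_2)=2(E_1+E_2+N-2)>0$.

\smallskip
\textbf{Momenta for $d=4$.} Put $p=E_2-h_1$, $\bar p=\bar E_2+h_N$ and $H=h_1-h_N$. Each of these numbers is $0$ or at least $1$. We have
\[
\tfrac12f(\delta_a+\bar\delta_b)\geq p+\bar p+H+N-2,
\]
with equality only for $a=b=2$. Suppose $p=\bar p=0$. Then $H\geq1$, since otherwise every root is omitted. So $N\geq2$ and the bound is positive. In the other cases the bound is nonnegative. It vanishes only if $N=1$ and $\{r,\bar r\}=\{1,2\}$, and then $\delta_2+\bar\delta_2$ is omitted.

\smallskip
\textbf{Momenta for $d=6$.} Let $a<b$, so that $\frac12f(\delta_a+\delta_b)=x_a+x_b+2N+3$. If $a\leq4-r$, then $x_a>-1$ and $x_b\geq-4$, so this number is positive. If $a>4-r$ and the momentum is retained, then $h_1\geq1$. Since $E_a,E_b\geq h_1$, the number is at least $2(h_1+N-2)\geq0$. It vanishes only for the hypermultiplet and $(a,b)=(3,4)$.

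\smallskip
\textbf{The case $d=5$.} By \eqref{values5}, $f(\delta_a+\eps_1)>0$ for $a\leq4-r$. As $\lambda\neq0$, we have $g\geq3$ or $h_1\geq1$. Therefore
\[
\tfrac12f(\delta_a-\eps_1)\geq g+3h_1-1>0
\]
for all $a$. On the momenta, $f$ is smallest at $(1;-1,0;0)$, where
\[
\tfrac14f=\Delta-l_1-1\geq g+\tfrac32h_1-1>0. \qedhere
\]
\end{proof}

\begin{lem}\label{sums}
Under the hypotheses of Lemma \ref{roots}, every nonsingular trial weight $\lambda+\nu\neq\lambda$ satisfies $f(\nu)>0$.
\end{lem}

\begin{proof}
We have
\[
f(\nu+\nu')=f(\nu)+f(\nu')+2(\nu,\nu').
\]
The lists of Section 2 show that two supercharges in different columns have nonnegative product, and that a momentum has nonnegative product with every root of $\fu$.

Write $\nu=\sum_\omega\nu_\omega+\sum_\gamma k_\gamma\gamma$. Here $\nu_\omega$ is a sum of distinct retained supercharges of the column $\omega$, and $\gamma$ runs over the retained momenta. Then
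\begin{equation}\label{superadd}
f(\nu)\geq\sum_\omega f(\nu_\omega)+\sum_\gamma k_\gamma f(\gamma),
\end{equation}
and the inequality is strict if some $k_\gamma\geq2$.

We claim that $f(\nu_\omega)>0$ whenever $\nu_\omega\neq0$. For $\omega=0$ the roots of the column are orthogonal, and the claim follows from Lemma \ref{roots}.

Let $\omega\neq0$, and let $\beta_a=\delta_a+\omega$, for $a\leq t$, be the retained roots of the column. They are isotropic. For $a\neq b$ we have $(\beta_a,\beta_b)=-1$, except that this product is $-2$ when $d=5$ and $a+b=5$. If $\nu_\omega=\sum_{a\in I}\beta_a$, it follows that
\begin{equation}\label{column}
\tfrac12f(\nu_\omega)\geq\sum_{a\in I}\Big[(\lambda+\rho,\beta_a)+\sum_{a<b\leq t}(\beta_a,\beta_b)\Big].
\end{equation}

Since $\lambda$ is dominant, $(\lambda+\rho,\beta_a-\beta_t)\geq(\rho,\delta_a-\delta_t)$. The right-hand side is $t-a$, except that it is $t-a+1$ when $d=5$ and $a\leq2<t$. In every case it is at least $-\sum_{a<b\leq t}(\beta_a,\beta_b)$. Each bracket in \eqref{column} is therefore at least $(\lambda+\rho,\beta_t)=\frac12f(\beta_t)$, which is positive. This proves the claim; barred columns are handled by the mirror symmetry.

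By \eqref{superadd} and Lemma \ref{roots}, $f(\nu)>0$ unless $\lambda$ is the hypermultiplet and $\nu=\delta_3+\delta_4$. In that case $\lambda+\nu+\rho$ is orthogonal to $\delta_2-\delta_3$, so $\lambda+\nu$ is singular.
\end{proof}

\begin{prop}\label{page}
Let $\lambda$ be admissible and not a singleton. The part of lowest energy of the first page in Proposition \ref{spectral} is one copy of $V_\lambda$, placed in degree $|w|$. Every other $V_\mu$ on this page satisfies $C(\mu)>C(\lambda)$.
\end{prop}

\begin{proof}
The series $T-1$ has only terms of positive energy. By \eqref{chZ}, the part of lowest energy of $Z$ is $Z_\chi$. It contributes $V_\lambda$ in degree $|w|$, by Proposition \ref{standard}(i).

Let $Z_\zeta$ be another constituent of $Z$, contributing $V_\mu$. By \eqref{chZ}, $\zeta$ is conjugate under the dot action to $\chi+w\nu=w\cdot(\lambda+\nu)$, for some trial weight $\lambda+\nu\neq\lambda$. So $\lambda+\nu$ is conjugate to $\mu$ and is nonsingular. If $\lambda$ has a type, Lemma \ref{sums} gives $C(\mu)-C(\lambda)=f(\nu)>0$.

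If $\lambda$ is a low scalar, then $\fm=\fk$ and $\mu=\zeta=\lambda+k_1\delta_1+k_2\delta_2$, with integers $k_1\geq k_2\geq0$ and $k_1>0$. In this case
\[
C(\mu)-C(\lambda)=(2E_1-1)(k_1+k_2)+k_1^2+k_2^2-2k_2>0,
\]
because $E_1>\frac12$ and $k_1^2+k_2^2-2k_2\geq2k_2(k_2-1)\geq0$.
\end{proof}

\subsection{Homology of the complexes}

\begin{proof}[Proof of Theorem \ref{homology}]
By Propositions \ref{standard} and \ref{spectral}, each $H_i=H_i(X(\lambda))$ is a $\g$-module on which $\Omega$ acts by $C(\lambda)$. It is a direct sum of modules $V_\mu$ taken from the first page.

Let $Y$ be a nonzero subquotient of $H_i$, and let $V_\mu\subset Y$ have the lowest energy occurring in $Y$. Then $\fu^-$ annihilates $V_\mu$, so $C(\mu)=C(\lambda)$ by \eqref{casimir}. Proposition \ref{page} now forces $\mu=\lambda$ and $i=|w|$.

Hence $H_i=0$ for $i\neq|w|$, and every nonzero subquotient of $H_{|w|}$ contains $V_\lambda$. The module $V_\lambda$ occurs once on the first page. It survives, because the differentials preserve the energy and it is alone in its energy. So $H_{|w|}$ is irreducible, with $V_\lambda$ as its part of lowest energy, and it is isomorphic to $L(\lambda)$. The last assertion follows from Proposition \ref{page}.
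\end{proof}

As a by-product we recover the sufficiency of the unitarity bounds, by the argument of \cite{EHW}.

\begin{cor}\label{unitary}
If $\lambda$ is admissible and not a singleton, then $L(\lambda)$ is unitary.
\end{cor}

\begin{proof}
Normalize the contravariant Hermitian form to be positive on $V_\lambda$. Distinct $\fk$-isotypic components are orthogonal, and we argue by induction on the energy. Let $v\neq0$ lie in the $V_\mu$-isotypic component, with $\mu\neq\lambda$. By \eqref{casimir},
\[
(C(\mu)-C(\lambda))\langle v,v\rangle=2\sum_\alpha\langle u_\alpha^*v,u_\alpha^*v\rangle.
\]
The right-hand side is positive by induction, since $\fu^-v\neq0$. Theorem \ref{homology} gives $\langle v,v\rangle>0$.
\end{proof}

\section{Characters}
We now apply Theorem \ref{homology} to the computation of the characters.

\begin{thm}\label{character}
Let $L(\lambda)$ be a unitary multiplet in dimension $d=3,4,5$ or $6$, and let $A$ be as in Definition \ref{omitted}. Then
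\[
\ch L(\lambda)=\cE\Big(e^\lambda\prod_{\beta\in\cQ\setminus A}(1+e^\beta)\prod_{\gamma\in\cP\setminus A}(1-e^\gamma)^{-1}\Big).
\]
\end{thm}

\begin{proof}
By Theorem \ref{bounds}, $\lambda$ is admissible. If it is not a singleton, then Theorem \ref{homology}, Proposition \ref{spectral} and \eqref{chZ} give
\[
(-1)^{|w|}\ch L(\lambda)=\cE(\ch Z)=\cE\big(e^{w\cdot\lambda}w(T)\big)=(-1)^{|w|}\cE(e^\lambda T).
\]

The singletons are oscillator modules. For $N=1$ the module is $\C[z_1,z_2]$. For $N=2$ it is the part of even total degree of $\C[z_1,z_2]\otimes\bigwedge(\xi)$. Here $1$ has weight $\lambda$, and $z_a$ and $\xi$ add $\delta_a$ and $-\eps_1$ to the weight. In both cases
\[
L(\lambda)=\bigoplus_{k\geq0}\big(V_{\lambda+2k\delta_1}\oplus V_{\lambda+(2k+1)\delta_1-\omega_1}\big).
\]
These highest weights are exactly the trial weights, so the formula holds.
\end{proof}

A unitary multiplet is a finite direct sum of irreducible modules over the even part of $\g$. These are its \emph{conformal multiplets}, and their parts of lowest energy are its \emph{conformal primaries}. A conformal multiplet is long if it is free over the algebra of momenta. The others are the vacuum, the conserved currents and the free fields.

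\begin{cor}\label{content}
Let $L(\lambda)$ be unitary, put $\Pi=\prod_{\gamma\in\cP}(1-e^\gamma)$, and consider the finite Racah--Speiser sum
\[
\mathcal N(\lambda)=\cE\Big(e^\lambda\prod_{\beta\in\cQ\setminus A}(1+e^\beta)\prod_{\gamma\in\cP\cap A}(1-e^\gamma)\Big).
\]
Then $\mathcal N(\lambda)=\sum_{\mathcal O}\Pi\,\ch\mathcal O$, where $\mathcal O$ runs over the conformal multiplets of $L(\lambda)$, and this identity determines them. If they are all long, then $\mathcal N(\lambda)$ has no negative multiplicities and is the character of the space of conformal primaries.
\end{cor}

\begin{proof}
The product $\Pi$ is $W$-invariant, so $\mathcal N(\lambda)=\Pi\ch L(\lambda)$ by Theorem \ref{character}. The series $\Pi\ch\mathcal O$ is the character of the primary of $\mathcal O$ plus terms of higher energy, and those terms are absent if $\mathcal O$ is long. Both statements follow.
\end{proof}

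\begin{rem}\label{products}
If no momentum is omitted, $\mathcal N(\lambda)$ is the Racah--Speiser sum over the retained supercharges alone. This happens whenever the semisimple part of the $R$-symmetry algebra acts nontrivially on $V_\lambda$.

When the first null state lies at a level greater than one, the recipe is usually stated by deleting products of supercharges. To compare the two forms, suppose that $d\neq5$, that no momentum is omitted, and that the omitted unbarred supercharges are the $\delta_a+\eps_i$ with $a>n-r$ and $i\leq k$. Suppose also that the last $l\geq r$ numbers $E_a$ coincide. We may first apply the operator $\cE_\fm$ of the corresponding $\gl_l$. By the dual Cauchy identity, it replaces
\[
\prod_{n-l<a\leq n-r}\ \prod_{i\leq k}(1+e^{\delta_a+\eps_i})\qquad\text{by}\qquad\sum_\pi s_\pi(e^{\delta_{n-l+1}},\dots,e^{\delta_n})\,s_{\pi'}(e^{\eps_1},\dots,e^{\eps_k}),
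\]
where $\pi$ runs over the partitions with at most $l-r$ rows. The other factors are unchanged. The sum is the character of a quotient of the exterior algebra on these $lk$ supercharges, in which every product of $l-r+1$ supercharges from one column vanishes. For $k=1$, this says precisely that these products and their multiples are deleted.
\end{rem}

\begin{rem}
The staircase rule cannot be replaced by rule (ii) of Definition \ref{omitted}. Take $d=6$, $N=2$ and
\[
\lambda=h(\delta_1+\delta_2+\delta_3+\delta_4)+h\eps_1+(h-1)\eps_2,\qquad h\geq1,
\]
and omit only the roots $\delta_a+\eps_1$. The products of three supercharges from the column $\eps_2$ have $R$-weight $(h,h+2)$, which is reflected to $(h+1,h+1)$ with sign $-1$. They cannot cancel, since no other trial weight $\mu$ of this energy has an $\eps$-coordinate of $\mu+\rho$ equal to $\pm(h+3)$. The resulting series is therefore not a character.
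\end{rem}

\begin{rem}
As an example, take $d=5$ and $\lambda=(3;0,0;0)$, which has type $2$. We omit $\delta_3\pm\eps_1$, $\delta_4\pm\eps_1$ and the momentum $\delta_3+\delta_4$. Writing $[l_1,l_2]^{h_1}_\Delta$ for $\ch V_{(\Delta;l_1,l_2;h_1)}$, we obtain
\begin{align*}
\mathcal N(\lambda)={}&[0,0]^0_3+[\tfrac12,\tfrac12]^1_{7/2}+[1,1]^0_4+[1,0]^2_4+[\tfrac32,\tfrac12]^1_{9/2}+[2,0]^0_5\\
&-[0,0]^2_5-[\tfrac12,\tfrac12]^1_{11/2}-[1,0]^0_6.
\end{align*}
This is the stress tensor multiplet. The three negative terms are the conservation laws of the $R$-current, the supersymmetry current and the stress tensor.
\end{rem}

\end{document}
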